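# Weights on Configuration Spaces of Surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Campos, Idrissi and Willwacher that describes the framed configuration spaces of a closed oriented surface, rationally, as a right module over the framed little disks operad. We grade the Malcev Lie algebras of the framed braid groups compatibly with the operad action. Finding these gradings is a linear problem. We solve it on the sphere, glue the solution along handles, and average over the mapping class group. No graph complexes, propagators or configuration space integrals are used.

## Introduction

Let $\Sigma$ be a closed oriented surface of genus $g\ge 0$. Taken one at a time, the configuration spaces of $\Sigma$ are well understood rationally [Kr, Be]. Taken together, their framed compactifications form a right module $\mathsf{FFM}_\Sigma$ over the framed Fulton–MacPherson operad $\mathsf{FFM}_2$. Models that respect this action are much harder to obtain.

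The cohomology cooperad $\mathsf{BV}^c=H^*(\mathsf{FFM}_2)$ is a model for the operad [Se, GS]. For a finite set $I$, the algebra $\mathsf{BV}^c(I)$ has degree one generators $\theta_i$ and $\omega_{ij}=\omega_{ji}$ ($i\ne j$), subject to Arnold's relations $\omega_{ij}\omega_{jk}+\omega_{jk}\omega_{ki}+\omega_{ki}\omega_{ij}=0$. Let $H=H^*(\Sigma)$, let $\nu\in H^2$ be the orientation class, and let $\Delta\in H\otimes H$ be the Poincaré dual of the diagonal. Put

$$\mathsf{Mo}_g(I)=\frac{H^{\otimes I}\otimes \mathsf{BV}^c(I)}{\big((\alpha_i-\alpha_j)\,\omega_{ij}\;:\;\alpha\in H\big)},\qquad d\omega_{ij}=\Delta_{ij},\quad d\theta_i=(2-2g)\nu_i .$$

The coaction $\mathsf{Mo}_g(I\sqcup J)\to \mathsf{Mo}_g(I\sqcup a)\otimes\mathsf{BV}^c(J)$ replaces every index in $J$ by $a$, except that

$$\omega_{jj'}\mapsto\theta_a\otimes1+1\otimes\omega_{jj'},\qquad \theta_j\mapsto\theta_a\otimes 1+1\otimes\theta_j\qquad(j,j'\in J).$$

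On the $\omega$'s and $\theta$'s this is the cocomposition of $\mathsf{BV}^c$. The set $J$ may be empty.

**Theorem A** (Campos–Idrissi–Willwacher [CIW]). *For every $g\ge0$, the pair $(\mathsf{BV}^c,\mathsf{Mo}_g)$ is a dg Hopf model over $\mathbb Q$ for the pair $(\mathsf{FFM}_2,\mathsf{FFM}_\Sigma)$.*

The proof in [CIW], the only one we know of, first builds a model in the form of an iterated Hochschild complex. It compares that model with $\mathsf{Mo}_g$ through the graph complexes of [CW]. The comparison needs a propagator defined on fourteen types of strata, a calculus of fiber integrals, the evaluation of a partition function, and a second construction for the sphere. The proof below needs none of these and uses no result of [CIW].

Related work gives operadic flat connections and associators in higher genus [Go, Ta], and models for individual configuration spaces by weight arguments [CH]. These papers concern fundamental groupoids or single spaces, rather than the statement above.

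### Idea of proof

There are three steps.

- A derivation of a Malcev Lie algebra with positive eigenvalues produces a grading and a flat connection. We encode derivations, without base points, as affine local systems, which we call torsors (Section 2).
- The Knizhnik–Zamolodchikov (KZ) equation gives an operadic torsor in genus zero. Being linear objects, torsors can be projected from $\mathbb C$ to $\mathbb Q$, glued and averaged. This gives a torsor on the module for which $H_1(\Sigma)$ has weight 1 (Section 3).
- The Chevalley–Eilenberg algebras of the resulting graded Lie algebras map both to $\mathsf{Mo}_g$ and to differential forms. Both maps are quasi-isomorphisms once the surface has a hole, and a Čech argument fills the holes (Section 4).

Several ideas are borrowed. Cutting along handles and using the cyclic structure in genus zero come from [CIW]. Obtaining models from grading symmetries goes back to Sullivan [Su], and for the little disks to Petersen [Pe]. That gradings descend to subfields because derivations do is in Cornulier [Co]. The gluing of KZ solutions is Drinfeld's [Dr]. Comparing braid Lie algebras with $\mathsf{Mo}_g$ is the approach of Bezrukavnikov [Be], and the covers in the last step are those of Weiss [We]. Our contribution is to linearize the operadic problem, so that an average over the mapping class group replaces all computations on the surface.

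## 1. Notation and recollections

### 1.1 Generalities

Coefficients are rational unless stated otherwise. A dgca is a differential graded commutative algebra, and $\Omega$ denotes Sullivan's polynomial forms.

Let $L=\bigoplus_{w\ge1}L_w$ be a Lie algebra graded by *weight*, with each $L_w$ finite dimensional. We write $\hat L=\prod L_w$, and $C(L)$ for the Chevalley–Eilenberg algebra on the graded dual. A dgca map $C(L)\to A$ is the same as an element $\mu\in\prod_w A^1\otimes L_w$ with $d\mu+\frac12[\mu,\mu]=0$.

We grade $\mathsf{Mo}_g$ by giving $H^n$ weight $n$, and $\omega_{ij}$ and $\theta_i$ weight 2. If $I$ is ordered, then $\mathsf{Mo}_g(I)$ has the basis

$$\prod_{i\in I}e_i\,\theta_i^{\,n_i},\qquad n_i\in\{0,1\},\tag{1}$$

where $e_i$ is either a basis element of $H$ placed at $i$, or some $\omega_{ji}$ with $j<i$. Indeed, Arnold's algebra is graded by partitions of $I$ and has the analogous basis [Ar], and our relations leave one copy of $H$ for each block. In particular, $\mathsf{Mo}_g(I\sqcup J)$ is semifree over $\mathsf{Mo}_g(I)$.

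### 1.2 Dg Hopf models

We use the definition of [CIW]. Let $\mathsf C$ be a cooperad and $\mathsf N$ a right comodule in dgcas. Let $\mathsf P$ be a topological or simplicial operad and $\mathsf Q$ a right module. Then $(\mathsf C,\mathsf N)$ is a *model* for $(\mathsf P,\mathsf Q)$ if there are equivariant quasi-isomorphisms $\mathsf C(I)\to\Omega(\mathsf P(I))$ and $\mathsf N(I)\to\Omega(\mathsf Q(I))$ that respect the structure. This means that the two induced maps

$$\mathsf N(I\sqcup J)\to\Omega\big(\mathsf Q(I\sqcup a)\times\mathsf P(J)\big)$$

agree, and likewise for the operad and its unit. Either pair may be replaced by a weakly equivalent one.

### 1.3 Spaces of disks

Let $D\subset\mathbb C$ be the closed unit disk, and let $\mathsf D$ be the framed little disks operad. Let $\mathsf M(I)$ be the space of orientation preserving smooth embeddings $I\times D\to\Sigma$. The pair $(\mathsf D,\mathsf M)$ is weakly equivalent to $(\mathsf{FFM}_2,\mathsf{FFM}_\Sigma)$, nullary operation included [Tu, §2]. We work with $(\mathsf D,\mathsf M)$.

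Every space of disks below is weakly equivalent to the corresponding framed configuration space, because compact families of disks can be shrunk. Thus $\mathsf M(I)$ is equivalent to the complement in $(T\Sigma)^I$ of the codimension two submanifolds

$$Z_{ij}=\{x_i=x_j\},\qquad Z_i=\{v_i=0\}.$$

Their Poincaré duals are $\Delta_{ij}$ and $(2-2g)\nu_i$. A *meridian* is a small positive loop around one of them.

The map $H_1(\mathsf M(I))\to H_1(\Sigma^I)$ is onto, and the meridians span its kernel. Each meridian comes, by composition, from a loop in $\mathsf D(\{i,j\})$ or $\mathsf D(\{i\})$. In $H_1(\mathsf D(I))$ the meridians form the basis $\ell_{ij},\ell_i$ dual to $\omega_{ij},\theta_i$.

### 1.4 Fibrations and open covers

Let $F\to E\to B$ be a fibration of connected spaces, with $H^*(F)$ finite dimensional and unipotent under $\pi_1B$. Then $\Omega(E)\otimes^{\mathbb L}_{\Omega(B)}\mathbb Q\to\Omega(F)$ is a quasi-isomorphism [Ha, §20]. We combine this with the following standard lemma.

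**Lemma 1.1.** *Let $A\to A'$ be a quasi-isomorphism of augmented dgcas with $A^0=\mathbb Q$, and let $B\to B'$ be a dgca map under it. If $B\otimes_A^{\mathbb L}\mathbb Q\to B'\otimes_{A'}^{\mathbb L}\mathbb Q$ is a quasi-isomorphism, then so is $B\to B'$.*

*Proof.* The cone $N$ of $B\to B'$ satisfies $N\otimes^{\mathbb L}_A\mathbb Q\simeq0$. Suppose that $n$ is minimal with $H^n(N)\neq0$. As $A^0=\mathbb Q$, we may replace $N$ by a quasi-isomorphic submodule concentrated in degrees $\ge n$. The normalized bar complex of $N$ then lies in degrees $\ge n$ and contains $N$. So $H^n(N)$ injects into its cohomology, a contradiction. ∎

Let $T$ run over the nonempty finite subsets of $\mathbb N$, and let $\Delta^T$ be the simplex spanned by $T$. For a contravariant diagram of spaces $Y_T$, let $|Y_\bullet|$ be obtained by gluing the $Y_T\times\Delta^T$. If the $Y_T$ are the finite intersections of an open cover of $Y$, then $|Y_\bullet|\to Y$ is a weak equivalence [DI, Theorem 1.1].

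For a covariant diagram of dgcas $A_T$, let $\operatorname{Tot}A_\bullet$ be the dgca of compatible families in $\prod_TA_T\otimes\Omega(\Delta^T)$. Integration over the simplices is a quasi-isomorphism from it to the Čech complex [Du]. Hence $\operatorname{Tot}$ preserves quasi-isomorphisms, and $\operatorname{Tot}\Omega(Y_\bullet)\to\Omega|Y_\bullet|$ is a quasi-isomorphism.

## 2. Torsors and gradings

### 2.1 Torsors

In this section, spaces are path connected and have finitely generated fundamental groups. For $y\in Y$, let $\Gamma_y$ be the Malcev completion of $\pi_1(Y,y)$ and $\mathfrak g_y$ its Lie algebra. The $\mathfrak g_y$ form a local system $\mathfrak g(Y)$ with abelianization $H_1(Y)$. Loops act on the left.

**Definition 2.1.** A *torsor* on $Y$ is a local system $\mathcal T$ of affine spaces with linear part $\mathfrak g(Y)$. A map $(Y,\mathcal T)\to(Y',\mathcal T')$ is a continuous map $f$ together with affine maps $\mathcal T_y\to\mathcal T'_{f(y)}$ that have linear part $f_*$ and commute with parallel transport.

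This category has finite products. A torsor on an operad, a cyclic operad or a module is a lift of that structure to this category. A torsor determines a natural endomorphism

$$\delta:H_1(Y)\to H_1(Y),\qquad[\gamma]\mapsto[\gamma\tau-\tau],$$

which does not depend on $\tau\in\mathcal T_y$. We use three ways of making new torsors.

*Pushing forward.* An affine local system can be pushed forward along any map of local systems out of its linear part. In particular, torsors $\mathcal T_k$ on $Y$ have affine combinations $\sum\lambda_k\mathcal T_k$, where $\sum\lambda_k=1$: push their product forward along $(\eta_k)\mapsto\sum\lambda_k\eta_k$. This operation is functorial and combines the $\delta$'s in the same way. It returns $\mathcal T$ if all $\mathcal T_k$ equal $\mathcal T$.

*Transport.* A weak equivalence induces an equivalence between categories of local systems. So torsors can be transported in both directions along weak equivalences of operads or modules.

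*Fibers.* These are provided by the next lemma.

**Lemma 2.2.** *Let $F\to E\to B$ be a homotopy fiber sequence with a homotopy section, such that $\pi_1B$ acts unipotently on $H_1(F)$. Then*

$$0\to\mathfrak g(F)\to\mathfrak g(E)\to\mathfrak g(B)\to0$$

*is exact. Hence, if $E\to B$ is a map of spaces with torsors, $F$ lies over $b$ and $\tau\in\mathcal T_b$, then the preimage of $\tau$ is a torsor on $F$. If the action on $H_1(F)$ is trivial, then $H_1(F)\to H_1(E)$ is injective.*

*Proof.* We have $\pi_1E=\pi_1F\rtimes\pi_1B$, which gives the last claim. The action of $\pi_1B$ is unipotent on every nilpotent quotient of $\mathfrak g(F)$, so it extends to the completion of $\pi_1B$. The semidirect product of the two completions is then prounipotent, and it has the universal property of the completion of $\pi_1E$. ∎

The lemma applies to the forgetful map $\mathsf M(T\sqcup I)\to\mathsf M(T)$ when $T\ne\emptyset$. A homotopy section inserts a fixed element of $\mathsf D(I\sqcup q)$ into a disk $q\in T$. The group $H_1(F)$ is an extension of $H_1(\Sigma^I)$ by the span of the meridians, and the monodromy is trivial on both. The same argument applies to disks in a disk or in a sphere, where the meridians span all of $H_1(F)$.

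### 2.2 From torsors to differential forms

Call a torsor *positive* if all eigenvalues of $\delta$ are positive integers.

**Proposition 2.3.** *To a space $Y$ with a positive torsor one can attach the following data, functorially and compatibly with products.*

1. *A weight graded Lie algebra $L$, with an isomorphism $\mathfrak g_y\cong\hat L$ for each $\tau\in\mathcal T_y$. These isomorphisms differ by parallel transport and inner automorphisms. The induced grading of $H_1(Y)$ is by the generalized eigenspaces of $\delta$.*
2. *A simplicial set $\tilde Y$ with a weak equivalence $\tilde Y\to\operatorname{Sing}Y$.*
3. *A dgca map $C(L)\to\Omega(\tilde Y)$ that is bijective on $H^1$.*

*Proof.* The action of $\pi_1(Y,y)$ on $\mathcal T_y$ is a homomorphism to the prounipotent group $\mathfrak g_y\rtimes\Gamma_y$, so it extends to $\Gamma_y$. Differentiating the orbit map $\gamma\mapsto\gamma\tau$ gives a Lie algebra cocycle $D_\tau:\mathfrak g_y\to\mathfrak g_y$, that is, a derivation. It induces $\delta$ on $H_1(Y)$.

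Let $\mathfrak g^{(n)}$ be the lower central series of $\mathfrak g_y$. On $\mathfrak g^{(n)}/\mathfrak g^{(n+1)}$ the eigenvalues of $D_\tau$ are sums of $n$ eigenvalues of $\delta$, so they are integers $\ge n$. The generalized eigenspaces therefore give a grading $\mathfrak g_y=\prod_{w\ge1}L_w$ with finite dimensional pieces.

Modulo $\mathfrak g^{(n+1)}$, an element $\eta\in\mathfrak g^{(n)}$ acts on $\mathcal T_y$ as translation by $D_\tau\eta$. Since $D_\tau$ is invertible on each graded quotient, induction on $n$ shows that the orbit map $\Gamma_y\to\mathcal T_y$ is an isomorphism of $\mathbb Q$-varieties modulo each $\mathfrak g^{(n)}$. So $\Gamma_y$ acts simply transitively.

Given $(y,\tau)$ and $(y',\tau')$, transport $\tau$ along a path and then apply the unique element of $\Gamma_{y'}$ that carries the result to $\tau'$. The corresponding isomorphism $\mathfrak g_y\to\mathfrak g_{y'}$ is independent of the path and takes $D_\tau$ to $D_{\tau'}$. This identifies all the graded Lie algebras canonically, and proves (1).

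An $n$-simplex of $\tilde Y$ is a singular simplex together with elements $\tau_0,\dots,\tau_n$ of the torsor at its vertices. The projection to $\operatorname{Sing}Y$ is a trivial Kan fibration, which proves (2).

For (3), transport the $\tau_k$ within the simplex to one fiber $\mathcal T_y$, and choose $\tau\in\mathcal T_y$. In barycentric coordinates $s$, write

$$\textstyle\sum_k s_k\tau_k=\gamma(s)\,\tau,\qquad\gamma(s)\in\Gamma_y .$$

Then $\gamma^{-1}d\gamma$ is a Maurer–Cartan form, polynomial in each weight, with values in $\mathfrak g_y\cong\hat L$. Replacing $\tau$ by $\gamma_0\tau$ conjugates the form by $\gamma_0$ and changes the identification with $\hat L$ to match. So the form is canonical, and it commutes with faces and degeneracies. Modulo brackets, its integral over a loop is the homology class of the loop. This proves (3).

Maps of spaces with torsors are equivariant for the groups $\Gamma_y$, so all three constructions are natural. They clearly preserve products. ∎

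In Lemma 2.2, if the torsors on $E$ and $B$ are positive, then so is the torsor on $F$, since its derivation is a restriction. Moreover $L(F)=\ker(L(E)\to L(B))$.

## 3. Construction of a torsor on configuration spaces

The goal of this section is the following statement.

**Proposition 3.1.** *The pair $(\mathsf D,\mathsf M)$ carries a torsor such that $\delta=2$ on $H_1(\mathsf D(I))$, and $\delta$ induces the identity on the quotient $H_1(\Sigma^I)$ of $H_1(\mathsf M(I))$.*

### 3.1 Genus zero

Let $\sigma(z)=1/z$. For $I\ne\emptyset$, consider families $(\phi_i)_{i\in I}$ of Möbius transformations such that the disks $\phi_i(D)$ have disjoint interiors. Let $\mathsf R(I)$ be the space of these families modulo $PSL_2(\mathbb C)$.

For $x\in\mathsf R(I\sqcup a)$ and $y\in\mathsf R(J\sqcup b)$ with $I\sqcup J\neq\emptyset$, normalize $\phi_a=\mathrm{id}$ and $\phi_b=\sigma$. Put

$$x\circ^\epsilon y=\big((\phi_i)_{i\in I},(\epsilon\phi_j)_{j\in J}\big),\qquad 0<|\epsilon|\le1 .$$

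This operation is symmetric in $x$ and $y$, and associative. With $\circ=\circ^1$ and the unit $e=(\mathrm{id},\sigma)$, we obtain a cyclic operad, as in [Bu]. Adding the disk $\phi_0=\sigma$ gives a weak equivalence of operads $\mathsf D(I)\to\mathsf R(I\sqcup0)$.

**Lemma 3.2.** *The cyclic operad $\mathsf R$ carries a torsor with $\delta=2$.*

*Proof.* Let $\mathfrak p(I)$ be the complete complex Lie algebra with degree one generators $t_{ij}=t_{ji}$ for $i,j\in I$. The relations say that the $t_{ii}$ are central, that $\sum_jt_{ij}=0$, and that

$$[t_{ij},t_{kl}]=0=[t_{ij},t_{ik}+t_{jk}]\qquad(i,j,k,l\text{ distinct}).$$

Eliminating one index leaves the Drinfeld–Kohno Lie algebra on the other indices, plus central elements $t_{ii}$.

Put $z_i=\phi_i(0)$ and $v_i=\phi_i'(0)$. The functions $u_{ij}=(z_i-z_j)^2/v_iv_j$ are Möbius invariant and nowhere zero. Set

$$\kappa=\tfrac12\sum_{i<j}t_{ij}\,d\log u_{ij}.$$

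After normalizing one disk to $\sigma$, this is the KZ form $\sum t_{ij}\,d\log(z_i-z_j)$ plus the central term $\frac12\sum t_{ii}\,d\log v_i$. So it is flat, and the germs of $\exp\mathfrak p(I)$-valued solutions of $df=\kappa f$ form a principal covering $\mathcal F$ of $\mathsf R(I)$. By Kohno's theorem [Ko], the monodromy of any solution identifies the complexification of $\mathfrak g_x$ with $\mathfrak p(I)$.

*Composing solutions.* Define $\iota:\mathfrak p(I\sqcup a)\oplus\mathfrak p(J\sqcup b)\to\mathfrak p(I\sqcup J)$ by $t_{ii'}\mapsto t_{ii'}$ and $t_{jj'}\mapsto t_{jj'}$. Then $t_{ia}\mapsto\sum_jt_{ij}$ and $t_{bj}\mapsto\sum_it_{ij}$. The element $c=\iota(t_{aa})=-\sum_{i,j}t_{ij}$ commutes with the image of $\iota$. For $i\in I$ and $j\in J$ we have $|z_j|<1<|z_i|$ and

$$u_{ij}(x\circ^\epsilon y)=-\epsilon^{-1}\,u_{ia}(x)\,u_{bj}(y)\,(1-\epsilon z_j/z_i)^2 .$$

The other $u$'s are unchanged. So $\kappa$ pulls back under $\circ^\epsilon$ to

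$$\iota(\kappa,\kappa)+\tfrac c2\,d\log\epsilon+\sum_{i,j}t_{ij}\,d\log(1-\epsilon z_j/z_i).\tag{2}$$

Recall the normal form of a flat logarithmic connection with nilpotent residues $R_k$ along the divisors $\epsilon_k=0$ [De, II.5]. Its solutions are $h\prod\epsilon_k^{R_k}f_0$. Here $h$ is holomorphic and equals $1$ where all $\epsilon_k$ vanish, and $f_0$ solves the induced equation on that locus. We apply this in each nilpotent quotient.

Given $f\in\mathcal F_x$ and $f'\in\mathcal F_y$, continue the solution $h\,\epsilon^{c/2}\iota(f,f')$ of (2) along $(0,1]$ to $\epsilon=1$. This defines $f\circ f'\in\mathcal F_{x\circ y}$. The operation is symmetric and $\iota$-equivariant, and it commutes with parallel transport. The solution with value $1$ at $e$ is a unit, since $z_j=0$ in that case.

For a double gluing with parameters $\epsilon,\epsilon'$, apply (2) twice. The terms other than $\frac c2d\log\epsilon$ and $\frac{c'}2d\log\epsilon'$ are holomorphic at $\epsilon=\epsilon'=0$ and restrict there to $\iota(\kappa,\kappa,\kappa)$. Letting the parameters tend to zero in either order identifies both $(f\circ f')\circ f''$ and $f\circ(f'\circ f'')$ with the solution $h\,\epsilon^{c/2}\epsilon'^{\,c'/2}\iota(f,f',f'')$. So $\mathcal F$ is a cyclic operad over $\mathsf R$. In particular, under Kohno's isomorphisms, composition in $\mathsf R$ induces $\iota$.

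*Linearizing.* Adjoin to $\mathfrak p(I)$ an element $E$ with $[\eta,E]=2n\eta$ for $\eta$ of degree $n$. The group $\exp\mathfrak p(I)$ acts by conjugation on the affine space $E+\mathfrak p(I)$. The local system associated with $\mathcal F$ and this action has the complexification of $\mathfrak g$ as its linear part. The maps $(E+\eta,E+\eta')\mapsto E+\iota(\eta,\eta')$ make it a cyclic operad. It has $\delta=2$, because $e^\eta Ee^{-\eta}-E\equiv2\eta$ modulo $[\mathfrak p,\mathfrak p]$.

Finally, choose a $\mathbb Q$-linear map $\mathbb C\to\mathbb Q$ with $1\mapsto1$. It induces retractions from the complexification of $\mathfrak g$ to $\mathfrak g$, natural for all continuous maps and all parallel transports. Pushing forward along them gives the required rational torsor. ∎

We fix this torsor and its restriction to $\mathsf D$.

### 3.2 Gluing handles

Consider any extension of the torsor from $\mathsf D$ to $\mathsf M$. By naturality, $\delta=2$ on meridians. So $\delta$ induces an endomorphism $P$ of $H_1(\Sigma)$ in arity one. Using the forgetful maps, we see that it induces $P^{\oplus I}$ on $H_1(\Sigma^I)$.

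**Lemma 3.3.** *There is an extension with $\operatorname{tr}P=2g$.*

*Proof.* Suppose first that $g=0$. Then $\mathsf M$ is equivalent to its submodule of Möbius disks. For $I\ne\emptyset$, this is a trivial $PSL_2(\mathbb C)$-bundle over $\mathsf R(I)$, so it has the same Malcev Lie algebras. We pull the torsor back.

Now let $g\ge1$. Choose $2g$ disjoint Möbius disks $\phi_k^\pm$ in the Riemann sphere. Remove the images of $|z|\le\frac14$, and identify $\phi_k^+(z)$ with $\phi_k^-(\frac1{4z})$ for $\frac14<|z|<1$. We take the result as $\Sigma$. It has an atlas with Möbius transition maps, and $g$ necks foliated by the circles $|z|=r$.

A *cut* is a finite set of these circles with at least one in each neck. It divides $\Sigma$ into *pieces*. One piece is a sphere with the holes $z\mapsto\phi_k^\pm(r_k^\pm z)$. The others are annuli, which we view as spheres with the two holes $z\mapsto\lambda z$ and $\sigma$. So the holes of a piece $S$ form a point $h_S\in\mathsf R(H_S)$, where $H_S$ is the set of boundary circles. If erasing a circle leaves a cut, it joins two distinct pieces, and $h_{S\cup S'}=h_S\circ h_{S'}$.

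*Base points.* We choose $\tau_S\in\mathcal T_{h_S}$ with $\tau_{S\cup S'}=\tau_S\circ\tau_{S'}$. For the annuli, transport the unit along $\lambda\in(0,1]$. For the large pieces, take any flat section over the cube of parameters $r_k^\pm\in(0,1]$. In the required identity one of the two pieces is an annulus. Both sides are flat in its parameter $\lambda$, and they agree at $\lambda=1$.

*Torsors on the pieces.* Let $\mathsf M_S(I)$ be the space of disjoint Möbius disks in $S$. It is equivalent to the homotopy fiber of $\mathsf R(H_S\sqcup I)\to\mathsf R(H_S)$ over $h_S$. By Lemma 2.2, the preimage of $\tau_S$ is a torsor on $\mathsf M_S(I)$, with $\delta=2$. Composition in $\mathsf R$ gives maps of spaces with torsors

$$\mathsf M_S(I)\times\mathsf M_{S'}(J)\to\mathsf M_{S\cup S'}(I\sqcup J),\qquad \mathsf M_S(I\sqcup a)\times\mathsf D(J)\to\mathsf M_S(I\sqcup J).\tag{3}$$

By Lemma 3.2 these are associative and commute with each other.

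*Gluing.* Let $\mathsf M_C(I)$ be the space of disjoint Möbius disks in $\Sigma$ that miss the cut $C$, and let $\mathsf M'=\bigcup_C\mathsf M_C$. Finitely many small disks always miss some cut. So the submodule $\mathsf M'\subset\mathsf M$ is a weak equivalence. The $\mathsf M_C(I)$ form an open cover of $\mathsf M'(I)$, with $\mathsf M_C\cap\mathsf M_{C'}=\mathsf M_{C\cup C'}$.

Each component of $\mathsf M_C(I)$ is a product $\prod_S\mathsf M_S(I_S)$. Push the product torsor forward along

$$\textstyle\bigoplus_S\mathfrak g(\mathsf M_S(I_S))\to\mathfrak g(\mathsf M'(I)),$$

and call the result $\mathcal T_C$. For $C\subset C'$, the first maps in (3) give isomorphisms $\mathcal T_{C'}\cong\mathcal T_C$ over $\mathsf M_{C'}(I)$. They are transitive, by associativity. Hence the $\mathcal T_C$ glue to a torsor on $\mathsf M'(I)$. The second maps in (3) make it a module over the torsor on $\mathsf D$. We transport it to $\mathsf M$.

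*The trace.* Let $\Lambda\subset H_1(\Sigma)$ be the span of the neck circles, which has dimension $g$. It is the image of the homology of a large piece, so $P=2$ on $\Lambda$.

Now push the torsor on $\mathsf M'(1)$ forward to $H_1(\Sigma)/\Lambda$. Every $\mathfrak g(\mathsf M_S(1))$ maps to zero there. So the torsor of each piece maps to a single flat section, and these sections agree on overlaps. The pushforward is therefore trivial, which means that $P$ vanishes on $H_1(\Sigma)/\Lambda$. Thus $\operatorname{tr}P=2g$. ∎

### 3.3 Averaging over the mapping class group

*Proof of Proposition 3.1.* We may assume $g\ge1$. Orientation preserving diffeomorphisms of $\Sigma$ are automorphisms of the $\mathsf D$-module $\mathsf M$, and they realize all of $Sp_{2g}(\mathbb Z)$ on $H_1(\Sigma)$ [FM, Theorem 6.4]. Apply them to the extension from Lemma 3.3, and take affine combinations. The torsor on $\mathsf D$ does not change. So every point of the affine span $P+V$ of the conjugates of $P$ comes from an extension.

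The group $Sp_{2g}(\mathbb Z)$ is closed under transposition. Hence the orthogonal complement $V^\perp$ for the positive definite form $\operatorname{tr}(AB^{\mathsf T})$ is invariant under conjugation. The unique point of $(P+V)\cap V^\perp$ therefore commutes with $Sp_{2g}(\mathbb Z)$, so it is a scalar. Its trace is $2g$, so it is the identity. ∎

## 4. Proof of Theorem A

The torsors of Proposition 3.1 are positive. Proposition 2.3 gives an operad $L^{\mathsf D}$ and a right module $L$ in graded Lie algebras, with

$$L^{\mathsf D}_2(I)=H_1(\mathsf D(I)),\qquad L_1(I)=H_1(\Sigma^I).$$

Thus $C(L^{\mathsf D})$ is a cooperad and $C(L)$ is a comodule in dgcas. By naturality, their maps to differential forms respect the structure in the sense of §1.2.

### 4.1 The map to $\mathsf{Mo}_g$

The composition $\mathsf M(\{a\})\times\mathsf D(I)\to\mathsf M(I)$ induces a map $\rho:L^{\mathsf D}(I)\to L(I)$. By associativity, it is a map of right modules. We also write $\ell_{ij},\ell_i$ for the images of these classes under $\rho$.

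The algebras $L^{\mathsf D}(J)$ with $|J|\le2$ are abelian. So the logarithm of any meridian in $\mathsf M(I)$ is conjugate in $\hat L(I)$ to the corresponding $\ell$.

Let $\xi\in H^1(\Sigma^I)\otimes L_1(I)$ and $\beta=\sum_{i<j}\omega_{ij}\ell_{ij}+\sum_i\theta_i\ell_i$ be the canonical elements.

**Lemma 4.1.** *For a sign $\varepsilon$ that depends only on conventions, $\varepsilon\beta$ and $\xi+\varepsilon\rho(\beta)$ are Maurer–Cartan elements. They define a weight preserving map of pairs*

$$\big(C(L^{\mathsf D}),C(L)\big)\to(\mathsf{BV}^c,\mathsf{Mo}_g).$$

*Proof.* Canonical elements are natural, and $\rho$ is a module map. This gives the compatibility with the coactions. The Maurer–Cartan equation has components in weights 2, 3 and 4.

*Weight 2.* We need $\frac12[\xi,\xi]=-\varepsilon\,d\rho(\beta)$ in $H^2(\Sigma^I)\otimes L_2(I)$. Represent a class in $H_2(\Sigma^I;\mathbb Z)$ by a map from a closed connected oriented surface $S$ to $(T\Sigma)^I$, in general position with respect to the $Z_{ij}$ and $Z_i$. Remove small disks around the intersection points.

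For standard generators $A_k,B_k$, the product of the commutators $(A_k,B_k)$ is a product of meridians and their inverses, one for each intersection point. Take logarithms and compare the weight 2 parts. Up to an overall sign fixed by the orientation conventions, we obtain

$$\sum_k[\xi(A_k),\xi(B_k)]=\sum_{i<j}\langle\Delta_{ij},[S]\rangle\,\ell_{ij}+\sum_i\langle(2-2g)\nu_i,[S]\rangle\,\ell_i .$$

The left side is $\frac12[\xi,\xi]$ evaluated on $[S]$, and the right side is $d\rho(\beta)$ evaluated on $[S]$. We choose $\varepsilon$ accordingly.

*Weight 4.* The same argument for closed surfaces mapping to $\mathsf D(I)$, where no meridians occur, gives $[\beta,\beta]=0$.

*Weight 3.* We need $[\xi,\rho(\beta)]=0$. For $J\subset I$, composition is a Lie algebra map $L(I/J)\oplus L^{\mathsf D}(J)\to L(I)$, so the images of the two summands commute. Taking $J=\{i\}$ shows that $\ell_i$ commutes with $L_1(I)$. Taking $J=\{i,j\}$ shows that $\ell_{ij}$ commutes with the image of $H_1(\Sigma^{I/J})$. The relation $\alpha_i\omega_{ij}=\alpha_j\omega_{ij}$ says that $\omega_{ij}\xi$ takes values in this image. ∎

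### 4.2 Surfaces with holes

The map $C(L)\to\mathsf{Mo}_g$ is not always a quasi-isomorphism. For the sphere, $\mathsf M(1)\simeq SO(3)$ and $L(1)=0$. We therefore remove some disks first.

Let $T\ne\emptyset$, $x\in\mathsf M(T)$ and $\tau\in\mathcal T_x$. Let $\mathsf U_T(I)$ be the fiber of $\mathsf M(T\sqcup I)\to\mathsf M(T)$ over $x$, with the torsor given by Lemma 2.2. It is a right $\mathsf D$-module, with graded Lie algebras $K_T(I)=\ker(L(T\sqcup I)\to L(T))$. Put

$$\mathsf{Mo}_T(I)=\mathsf{Mo}_g(T\sqcup I)\otimes_{\mathsf{Mo}_g(T)}\mathbb Q .$$

Since $C(K_T(I))=C(L(T\sqcup I))\otimes_{C(L(T))}\mathbb Q$, Lemma 4.1 and Proposition 2.3 give structure preserving maps

$$\mathsf{Mo}_T(I)\longleftarrow C(K_T(I))\longrightarrow\Omega(\tilde{\mathsf U}_T(I)).\tag{4}$$

**Proposition 4.2.** *The maps (4) are quasi-isomorphisms. So are the maps $\mathsf{BV}^c(I)\leftarrow C(L^{\mathsf D}(I))\to\Omega(\tilde{\mathsf D}(I))$.*

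*Proof.* The case $I=\emptyset$ is trivial. Next let $I=\{p\}$. Then $F=\mathsf U_T(p)$ is equivalent to the product of $S^1$ with a wedge of $n=2g+|T|-1$ circles. The completion of $K_T(p)$ is the product of $\mathbb Q$ with a free complete Lie algebra on $n$ generators. By (1),

$$\mathsf{Mo}_T(p)=\Big(H\oplus\bigoplus_{q\in T}\mathbb Q\,\omega_{qp}\Big)\otimes\mathbb Q[\theta_p],\qquad d\omega_{qp}=\nu,$$

and we may replace $\theta_p$ by the cocycle $\theta_p-(2-2g)\omega_{qp}$. So all three algebras in (4) have cohomology ring isomorphic to $H^*(F)$, which is generated in degree one. It suffices to show that the two maps are injective on $H^1$. For the right map, this is Proposition 2.3.

An element in the kernel of the left map on $H^1$ is a linear form on $H_1(F)$ that kills the weight one part $H_1(\Sigma)$ and the classes of the $\ell_{qp}$ and $\ell_p$. These classes are those of the meridians. Indeed, the logarithm of a meridian is conjugate to the corresponding $\ell$, and its class in $H_1(F)$ is fixed by $\pi_1\mathsf M(T\sqcup p)$, hence by the completion of that group. The meridians span the kernel of $H_1(F)\to H_1(\Sigma)$, so the linear form is zero.

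In general we use induction on $|I|$ and the fibration

$$\mathsf U_{T\sqcup I}(p)\to\mathsf U_T(I\sqcup p)\to\mathsf U_T(I).$$

For each of the three algebras in (4), the algebra of the fiber is the derived tensor product of that of the total space with $\mathbb Q$, over that of the base. For $\mathsf{Mo}$ and $C(K)$ this holds because the extensions are semifree. For $\Omega$ it holds by §1.4, since the monodromy is unipotent on $H^1$ of the fiber, which generates its cohomology. Lemma 1.1 completes the induction.

The same induction applies to $\mathsf D(I\sqcup p)\to\mathsf D(I)$. Its fiber is equivalent to the product of $S^1$ with a wedge of $|I|$ circles. The corresponding quotient of $\mathsf{BV}^c(I\sqcup p)$ is $(\mathbb Q\oplus\bigoplus_i\mathbb Q\,\omega_{ip})\otimes\mathbb Q[\theta_p]$. ∎

### 4.3 End of the proof

Fix pairwise disjoint disks $x_q$ in $\Sigma$, for $q\in\mathbb N$. For finite $T\subset\mathbb N$, choose $\tau_T$ in the torsor at $(x_q)_{q\in T}$, compatibly with forgetting disks. This can be done inductively for $T=\{1,\dots,n\}$, since the forgetful maps are onto on torsors. The maps (4) are then natural in $T$.

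*The topological side.* The map $|\tilde{\mathsf U}_\bullet|\to\operatorname{Sing}\mathsf M$ is a weak equivalence of modules. Indeed, $\mathsf U_T(I)$ is equivalent to the space of framed configurations that miss the disks $x_q$ for $q\in T$. These spaces are the finite intersections of an open cover of the framed configuration space, so §1.4 applies.

*The algebraic side.* The map $\mathsf{Mo}_g\to\operatorname{Tot}\mathsf{Mo}_\bullet$ is a quasi-isomorphism. It suffices to show that the rows

$$0\to\mathsf{Mo}_g(I)\to\prod_{|T|=1}\mathsf{Mo}_T(I)\to\prod_{|T|=2}\mathsf{Mo}_T(I)\to\cdots$$

of the augmented Čech double complex are exact. Order $T$ before $I$ in (1). Then $\mathsf{Mo}_T(I)$ has a finite basis of monomials, and the transition maps are inclusions of bases.

The sequence is thus a product of complexes, one for each monomial. Let $W\subset\mathbb N$ be the set of holes that occur as indices in a given monomial. Its complex is $\prod_{T\supset W}\mathbb Q$. This is the augmented cochain complex of the infinite simplex on $\mathbb N\setminus W$, which is exact.

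*The zigzag.* Let $\mathsf N=\bigoplus_w\operatorname{Tot}C(K_\bullet)_w$ be the totalization taken weight by weight. It is a $C(L^{\mathsf D})$-comodule in dgcas, because each weight piece of $C(L^{\mathsf D}(J))$ is finite dimensional.

By Proposition 4.2 and (1), the part of $C(K_T(I))$ of weight greater than $4|I|$ is acyclic for every $T$. So $\mathsf N\to\operatorname{Tot}C(K_\bullet)$ is a quasi-isomorphism. Totalizing (4), we obtain quasi-isomorphisms

$$(\mathsf{BV}^c,\mathsf{Mo}_g)\longrightarrow(\mathsf{BV}^c,\operatorname{Tot}\mathsf{Mo}_\bullet)\longleftarrow\big(C(L^{\mathsf D}),\mathsf N\big)\longrightarrow\big(\Omega(\tilde{\mathsf D}),\,\Omega|\tilde{\mathsf U}_\bullet|\big).$$

The first two arrows are maps of cooperads and comodules in dgcas. The last respects the structure in the sense of §1.2. The pair $(\tilde{\mathsf D},|\tilde{\mathsf U}_\bullet|)$ is weakly equivalent to $(\mathsf D,\mathsf M)$, and hence to $(\mathsf{FFM}_2,\mathsf{FFM}_\Sigma)$. This proves Theorem A. ∎
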